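\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,paralist}
\usepackage[margin=2.7cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{parts}{\begin{compactenum}[\itshape i.)]}{\end{compactenum}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OM}{\mathcal{O}_M}
\newcommand{\Cc}{\mathscr{C}^\infty_0}
\newcommand{\q}{\mathrm{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Rieffel deformation of locally convex algebras and modules
  by Fourier multipliers}
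\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A short proof is given of the theorem of Lechner and Waldmann that
  Rieffel's formula deforms sequentially complete locally convex
  algebras and modules with separately continuous multiplication
  along smooth polynomially bounded actions of $\R^n$. The deformed
  product is obtained as the value of a linear map on scalar
  multipliers. One estimate constructs this map, and associativity is
  verified on plane waves. No calculus of vector-valued symbols or
  oscillatory integrals is needed. The deformation is shown to
  preserve both separate and joint continuity.
\end{abstract}

\tableofcontents

\section{Introduction}

The star products of deformation quantization \cite{BFFLS} are formal
power series, and it takes analysis to give their parameter a
numerical value. For an algebra with an $\R^n$-action $\alpha$,
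Rieffel \cite{Rieffel} achieved this with the oscillatory integral
\begin{equation}\label{eq:Rieffel}
  a\times_\theta b
  =(2\pi)^{-n}\int_{\R^{2n}} e^{ip\cdot y}\,
  \alpha_{\theta p}(a)\,\alpha_y(b)\,dp\,dy ,
\end{equation}
where $\theta$ is a real matrix. His construction applies to the
smooth vectors of isometric actions on Fr\'echet algebras.

Spaces of test functions and distributions call for weaker
hypotheses. The main theorem of Lechner and Waldmann
\cite[Prop.~4.6, Thm.~4.9]{LW} says that \eqref{eq:Rieffel} still
deforms algebras, and their covariant modules, when the spaces are
only sequentially complete, the multiplication is only separately
continuous, and the action grows polynomially with a degree depending
on the seminorm. Their proof first develops vector-valued symbols with
seminorm-dependent orders and types, and then symbols with values in
symbol spaces. It goes on to an oscillatory integral with substitution
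rules and a Fubini theorem, from which associativity is derived.

The purpose of this work is to prove the same theorem without that
apparatus. If $a$ and $b$ are eigenvectors of $\alpha$ with
frequencies $\xi$ and $\eta$, then \eqref{eq:Rieffel} multiplies $ab$
by $\sigma_\theta(\xi,\eta)=e^{-i\xi\cdot\theta\eta}$. We allow any
slowly increasing function $\phi(\xi,\eta)$ in place of
$\sigma_\theta$. The resulting product is linear and sequentially
continuous in $\phi$, and for the plane wave
$\phi=e^{i(x\cdot\xi+y\cdot\eta)}$ it is just
$\alpha_x(a)\alpha_y(b)$. An identity which is linear in each
multiplier can therefore be tested on plane waves, where no integral
is left. This reduces associativity to the cocycle identity of
$\sigma_\theta$.

Two observations make the method work for separately continuous
products. First, the construction needs only the unmixed derivatives
of $(x,y)\mapsto\alpha_x(a)\alpha_y(b)$, and covariance bounds these
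in one line. Second, after a partition of frequency space,
$a\times_\theta\,\cdot\,$ can be expressed through the undeformed
multiplications by \emph{finitely many} elements. This gives the
separate continuity of $\times_\theta$. It also avoids a uniformity
question in the original argument, see Remark~\ref{rem:uniform}.

Several ingredients are well known. Deriving associativity from a
cocycle identity is Drinfeld's twist construction, see \cite{GZ} for
formal series and \cite{EHW} for convergence on analytic
vectors. Rieffel's deformation is treated through the dual cocycle and
crossed products in \cite{Kasprzak, Neshveyev}, and related to
spectral integrals in \cite{BLS}. The closest precursor of our
approach is \cite{DKMM}, where the Moyal product on Schwartz's space
$\mathcal{O}_C$ is obtained from a twisted convolution on its Fourier
image $\OM'$. Our Proposition~\ref{prop:calculus} is a vector-valued
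form of this Fourier duality \cite{Schwartz}. Functional calculi of
the same kind for groups of operators appear in \cite{ASS, dLL} and
\cite[App.~A.3]{NSZ}, and partitions into unit cubes are a standard
tool for quadratic phases, see e.g.\ \cite{Sjostrand}. Bieliavsky and
Gayral \cite{BG} treat tempered actions of K\"ahlerian Lie groups on
Fr\'echet algebras, again by symbol spaces and oscillatory
integrals. We know of no treatment besides \cite{LW} in the present
generality. The proofs below use only scalar Fourier analysis and the
vector-valued Riemann integral.

Section~\ref{sec:multipliers} introduces the multipliers and the
functions they are paired with. In Section~\ref{sec:pairing} the
pairing is constructed and identified with the oscillatory
integral. Section~\ref{sec:deformation} contains the deformation
theorem, Theorem~\ref{thm:main}, followed by the statements on
iterated deformations, units and involutions.

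\section{Multipliers and vector-valued functions}
\label{sec:multipliers}

In this section we fix the two classes of functions to be
paired. Throughout, $U$, $V$, $W$ are sequentially complete Hausdorff
locally convex spaces over $\mathbb{C}$, and ``seminorm'' means
continuous seminorm. A continuous function $F\colon\R^d\to U$ has a
Riemann integral over every compact box. It has an improper one over
$\R^d$ if $\int\q(F)<\infty$ for all seminorms $\q$. These integrals
satisfy $\q(\int F)\le\int\q(F)$ and commute with continuous linear
functionals, so substitution and integration by parts carry over from
the scalar case.

We write $\jb{z}=(1+|z|^2)^{1/2}$ and call
$e_z(\xi)=e^{iz\cdot\xi}$ a \emph{plane wave}. The Fourier transform
of a Schwartz function is normalized by
$\phi=\int\hat\phi(z)e_z\,dz$.

\begin{definition}[Multipliers]
  Let $\OM(\R^d)$ be the algebra of smooth scalar functions each of
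  whose derivatives is bounded by some polynomial.
  \begin{parts}
  \item A sequence $\phi_k$ converges to $\phi$ in $\OM$ if, for each
    multiindex $\nu$, $\partial^\nu\phi_k\to\partial^\nu\phi$
    pointwise and $\sup_k|\partial^\nu\phi_k|$ is bounded by a
    polynomial.
  \item A map $T\colon\OM(\R^d)\to U$ is called regular if it is
    linear and $\phi_k\to\phi$ in $\OM$ implies $T\phi_k\to T\phi$.
  \end{parts}
\end{definition}

This convergence is preserved under multiplication by a fixed element
of $\OM$ and under pull-back by a linear map. Fix $\chi\in\Cc(\R^d)$
equal to $1$ near $0$ and put $\chi_k(\xi)=\chi(\xi/k)$. By the
Leibniz rule, $\chi_k\phi\to\phi$ in $\OM$ for every $\phi\in\OM$.

\begin{lemma}\label{lem:waves}
  Let $T\colon\OM(\R^d)\to U$ be regular.
  \begin{parts}
  \item If $K$ is a continuous scalar function on a compact box
    $Q\subset\R^d$ and $A$ is a real $d\times d$ matrix, then
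    $T\bigl(\int_QK(u)e_{Au}\,du\bigr)=\int_QK(u)\,Te_{Au}\,du$.
  \item $T$ is determined by its values on plane waves.
  \end{parts}
\end{lemma}
\begin{proof}
  By regularity $z\mapsto Te_z$ is continuous. The Riemann sums of
  $\int_QK(u)e_{Au}\,du$ converge in $\OM$, since each of their
  $\xi$-derivatives converges pointwise and is uniformly bounded. This
  gives the first part. For the second, suppose $T$ vanishes on plane
  waves. If $\phi\in\Cc$, then
  $\int_{[-k,k]^d}\hat\phi(z)e_z\,dz\to\phi$ in $\OM$, so $T\phi=0$ by
  the first part. For general $\phi$ we get
  $T\phi=\lim T(\chi_k\phi)=0$.
\end{proof}

For $F\colon\R^d\to U$, smooth scalar $\phi$, and $m,s\in\N_0$ we use
the possibly infinite quantities
\[
  |F|_{\q,m}=\sup_z\,\jb{z}^{-m}\q(F(z)),
  \qquad
  \|\phi\|_s=\sum_{|\nu|\le s}\int|\partial^\nu\phi(\xi)|\,d\xi .
\]

\begin{definition}[Admissible functions]\label{def:admissible}
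  A function $F\colon\R^d\to U$ is admissible in the variable $z_j$ if
  the derivatives $\partial_j^lF$, $l\in\N_0$, exist and are
  continuous on $\R^d$, and for each seminorm $\q$ there is an $m$
  with $|\partial_j^lF|_{\q,m}<\infty$ for all $l$. It is admissible
  if this holds for $j=1,\dots,d$.
\end{definition}

Note that nothing is required of mixed derivatives.

\section{Fourier multipliers for admissible functions}
\label{sec:pairing}

\subsection{Construction of the pairing}

We now extend the assignment $e_z\mapsto F(z)$ to all multipliers. To
keep mixed derivatives out of the estimate, we use, for $N\in\N_0$,
\[
  h_N(\xi)=1+\sum_{j=1}^d\xi_j^{4N},
  \qquad
  F_N=F+\sum_{j=1}^d\partial_j^{4N}F .
\]
Every derivative of $1/h_N$ is $O(\jb{\xi}^{-4N})$. So if $s$ is given
and $\phi_k\to\phi$ in $\OM$, the Leibniz rule and dominated
convergence show that
\begin{equation}\label{eq:dominated}
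  \|\phi/h_N\|_s<\infty
  \quad\text{and}\quad
  \|(\phi_k-\phi)/h_N\|_s\to0
  \qquad\text{for all large }N .
\end{equation}

\begin{proposition}\label{prop:calculus}
  For each admissible $F\colon\R^d\to U$ there is a unique regular map
  $T_F\colon\OM(\R^d)\to U$ with $T_Fe_z=F(z)$ for all $z$. For every
  seminorm $\q$ and all $m,N\in\N_0$,
  \begin{equation}\label{eq:estimate}
    \q(T_F\phi)\le c\,|F_N|_{\q,m}\,\|\phi/h_N\|_{m+d+1}
  \end{equation}
  whenever both factors are finite. Here $c$ depends only on $m$ and
  $d$.
\end{proposition}
\begin{proof}
  Uniqueness is Lemma~\ref{lem:waves}. For $\phi\in\Cc$ put
  $T_F\phi=\int\hat\phi(z)F(z)\,dz$. With $\omega=\phi/h_N$ we have
  $\hat\phi=\hat\omega+\sum_j\partial_j^{4N}\hat\omega$. Integrating
  by parts in $z_j$ in the $j$-th term gives
  $T_F\phi=\int\hat\omega(z)F_N(z)\,dz$. Since
  $|\hat\omega(z)|\le c'\jb{z}^{-m-d-1}\|\omega\|_{m+d+1}$, this
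  proves \eqref{eq:estimate} on $\Cc$.

  Now let $\phi\in\OM$. Given $\q$, admissibility provides one $m$
  with $|F_N|_{\q,m}<\infty$ for all $N$. Thus \eqref{eq:dominated}
  and \eqref{eq:estimate} show that $T_F(\chi_k\phi)$ is a Cauchy
  sequence, and we define $T_F\phi$ as its limit. The estimate
  \eqref{eq:estimate} passes to the limit, because
  $\|\chi_k\omega\|_s\to\|\omega\|_s$ whenever
  $\|\omega\|_s<\infty$. Together with \eqref{eq:dominated} it shows
  that $T_F$ is regular. Finally, $\int\hat\chi=\chi(0)=1$, so
  dominated convergence in each seminorm gives
  \[
    T_Fe_z=\lim_{k\to\infty}T_F(\chi_ke_z)
    =\lim_{k\to\infty}\int\hat\chi(u)F(z+u/k)\,du=F(z). \qedhere
  \]
\end{proof}

By uniqueness $T_F$ is linear in $F$. For $N=0$ the right-hand side of
\eqref{eq:estimate} is simply $c\,|F|_{\q,m}\|\phi\|_{m+d+1}$.

\subsection{Comparison with the oscillatory integral}

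For any real $n\times n$ matrix $\theta$, the function
$\sigma_\theta(\xi,\eta)=e^{-i\xi\cdot\theta\eta}$ belongs to
$\OM(\R^{2n})$. This multiplier produces Rieffel's integral.

\begin{proposition}\label{prop:oscillatory}
  Let $F\colon\R^{2n}\to U$ be admissible. For every
  $\chi\in\Cc(\R^{2n})$ with $\chi(0)=1$,
  \begin{equation}\label{eq:oscillatory}
    T_F\sigma_\theta=\lim_{\eps\to0}\,(2\pi)^{-n}\int
    e^{ip\cdot y}\chi(\eps p,\eps y)F(\theta p,y)\,dp\,dy .
  \end{equation}
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:waves}, \textit{i.)}, the expression under the
  limit is $T_F\phi_\eps$, where
  \begin{align*}
    \phi_\eps(\xi,\eta)
    &=(2\pi)^{-n}\int e^{ip\cdot y}\chi(\eps p,\eps y)\,
      e^{i\theta p\cdot\xi+iy\cdot\eta}\,dp\,dy\\
    &=\int\hat\chi(s,t)\,
      e^{-i(\theta^T\xi+\eps s)\cdot(\eta+\eps t)}\,ds\,dt .
  \end{align*}
  Here we used the identity
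  $(2\pi)^{-n}\int e^{ip\cdot y}G(p,y)\,dp\,dy
  =\int e^{-is\cdot t}\hat G(s,t)\,ds\,dt$ for scalar Schwartz
  functions $G$, which is Fourier inversion in $p$. Differentiating
  under the last integral shows that $\phi_\eps\to\sigma_\theta$ in
  $\OM$ along every sequence $\eps\to0$.
\end{proof}

\begin{remark}\label{rem:comparison}
  The following facts serve only to compare with \cite{LW}.
  \begin{parts}
  \item Difference quotients in $z$ of $\xi^\nu e_z$ converge in
    $\OM$. Hence an admissible $F$ is smooth with
    $\partial^\nu F(z)=T_F((i\xi)^\nu e_z)$, and \eqref{eq:estimate}
    gives $\q(\partial^\nu F(z))\le C_\nu\jb{z}^{m+d+1}$ with $m$
    independent of $\nu$. So $F(\theta p,y)$ is a symbol of type $0$
    in the sense of \cite{LW}, and \eqref{eq:oscillatory} is its
    oscillatory integral as given in \cite[Prop.~3.4]{LW}.
  \item The phase in \cite{LW} may be $p\cdot By$ with
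    $|\det B|=1$. The substitution $p'=B^Tp$ in the cut-off integrals
    reduces this to our case, with $\theta(B^T)^{-1}$ in place of
    $\theta$.
  \end{parts}
\end{remark}

\section{Deformations along polynomially bounded actions}
\label{sec:deformation}

\subsection{Covariant bilinear maps}

We apply the pairing to orbits and their products. The actions are
those of \cite[Def.~4.1]{LW}.

\begin{definition}
  An action $\alpha$ of $\R^n$ on $V$ by linear maps is smooth and
  polynomially bounded if all orbits $x\mapsto\alpha_xv$ are smooth
  and the following holds. For each seminorm $\q$ there is an
  $m\in\N_0$ such that for each multiindex $\nu$ there is a seminorm
  $\q'$ with
  \begin{equation}\label{eq:action}
    \q(\partial_x^\nu\alpha_xv)\le\jb{x}^m\q'(v),
    \qquad x\in\R^n,\ v\in V .
  \end{equation}
\end{definition}

The orbit $F(x)=\alpha_xv$ is then admissible, and we put
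$\alpha[f]v=T_Ff$ for $f\in\OM(\R^n)$. Thus
$\alpha[e_x]=\alpha_x$. Each $\alpha[f]$ is a continuous operator on
$V$, by \eqref{eq:action} and \eqref{eq:estimate} with large $N$.

From now on $V$, $W$, $U$ carry such actions, all denoted by $\alpha$,
and $\mu\colon V\times W\to U$ is bilinear, separately continuous, and
\emph{covariant}: $\alpha_x\mu(v,w)=\mu(\alpha_xv,\alpha_xw)$.

\begin{lemma}\label{lem:admissible}
  Let $v\in V$.
  \begin{parts}
  \item For each seminorm $\q$ on $U$ there are $m$ and $\q'$ with
    $\q(\mu(\alpha_xv,w))\le\jb{x}^m\q'(w)$ for all $x$ and $w$.
  \item If $G\colon\R^d\to W$ is admissible, then
    $(x,z)\mapsto\mu(\alpha_xv,G(z))$ is admissible in
    $z_1,\dots,z_d$.
  \end{parts}
  The same holds with the two arguments of $\mu$ interchanged.
\end{lemma}
\begin{proof}
  Write $\mu(\alpha_xv,w)=\alpha_x\mu(v,\alpha_{-x}w)$. The first part
  follows from \eqref{eq:action} on $U$, the continuity of
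  $\mu(v,\cdot\,)$, and \eqref{eq:action} on $W$. The function in the
  second part is continuous, since its increment at $(x_0,z_0)$ is
  \[
    \mu\bigl(\alpha_xv,G(z)-G(z_0)\bigr)
    +\mu\bigl(\alpha_xv-\alpha_{x_0}v,G(z_0)\bigr),
  \]
  which tends to zero by the first part and separate continuity. Its
  $z_j$-derivatives $\mu(\alpha_xv,\partial_j^lG(z))$ are continuous
  for the same reason. In the seminorm $\q$ they are bounded by
  $\jb{x}^m\q'(\partial_j^lG(z))$, with $m$ and $\q'$ independent of
  $l$.
\end{proof}

In particular $F_{v,w}(x,y)=\mu(\alpha_xv,\alpha_yw)$ is admissible in
both $x$ and $y$. For $\phi\in\OM(\R^{2n})$ we can therefore define
bilinear maps $V\times W\to U$ by
\begin{equation}\label{eq:definition}
  \mu[\phi](v,w)=T_{F_{v,w}}\phi,
  \qquad
  \mu_\theta=\mu[\sigma_\theta].
\end{equation}
Thus $\phi\mapsto\mu[\phi](v,w)$ is regular, and
$\mu[e_{(x,y)}](v,w)=\mu(\alpha_xv,\alpha_yw)$.

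\begin{lemma}\label{lem:rules}
  Let $\phi\in\OM(\R^{2n})$ and $f,f'\in\OM(\R^n)$, and put
  $(f\otimes f')(\xi,\eta)=f(\xi)f'(\eta)$. Then
  \begin{gather}
    \alpha_x\mu[\phi](v,w)=\mu[e_{(x,x)}\phi](v,w)
    =\mu[\phi](\alpha_xv,\alpha_xw),\label{eq:outer}\\
    \mu[\phi](\alpha[f]v,\alpha[f']w)=\mu[(f\otimes f')\phi](v,w).
    \label{eq:inner}
  \end{gather}
\end{lemma}
\begin{proof}
  All terms are regular in $\phi$, so by Lemma~\ref{lem:waves} we may
  take $\phi=e_{(s,t)}$. Then \eqref{eq:outer} is the covariance of
  $\mu$. The left-hand side of \eqref{eq:inner} becomes
  $\mu(\alpha_s\alpha[f]v,\alpha_t\alpha[f']w)$. Like the right-hand
  side, it is regular in $f$ and in $f'$ separately. So these may be
  taken to be plane waves too, and \eqref{eq:inner} is the group law.
\end{proof}

\begin{proposition}\label{prop:continuity}
  The map $\mu_\theta$ is covariant and separately continuous. It is
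  jointly continuous if $\mu$ is.
\end{proposition}
\begin{proof}
  Covariance is \eqref{eq:outer}. Fix a seminorm $\q$ on $U$. If $\mu$
  is jointly continuous, \eqref{eq:action} provides an $m$ such that
  for each $N$ one has $|(F_{v,w})_N|_{\q,m}\le\q'(v)\q''(w)$ with
  suitable seminorms $\q',\q''$. Then \eqref{eq:estimate} with large
  $N$ gives the joint continuity of $\mu_\theta$.

  In the general case fix $v\in V$. Choose $m_0$ and $\q_0$ with
  $\q(\alpha_xu)\le\jb{x}^{m_0}\q_0(u)$ on $U$, and put
  $r=m_0+n+1$. Take $g\in\Cc((-1,1)^n)$ with
  $\sum_{k\in\Z^n}g(\xi-k)^2=1$. For each of the $2^n$ classes
  $\gamma\in\Z^n/2\Z^n$ set
  \[
    f_\gamma(\xi)=\sum_{k\in\gamma}\jb{k}^r\,g(\xi-k)\,
    e^{ik\cdot\theta\xi},
    \qquad
    v_\gamma=\alpha[f_\gamma]v .
  \]
  The summands have disjoint supports, and $f_\gamma\in\OM(\R^n)$. As
  there are only finitely many $v_\gamma$,
  Lemma~\ref{lem:admissible}, \textit{i.)}, and \eqref{eq:action} give
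  $m$ and $\q'$ with
  \begin{equation}\label{eq:finite}
    |F_{v_\gamma,w}|_{\q_0,m}\le\q'(w)
    \qquad\text{for all $\gamma$ and all }w\in W .
  \end{equation}
  Put $s=m+2n+1$, $\kappa(\eta)=\jb{\eta}^{s+n+1}$, and
  $\rho_k(\xi,\eta)=g(\xi-k)\,\sigma_\theta(\xi-k,\eta)/\kappa(\eta)$.
  The derivatives of $\rho_0$ up to order $s$ are
  $O(\jb{\eta}^{-n-1})$ and vanish for $\xi\notin(-1,1)^n$. Since
  $\rho_k$ is a translate of $\rho_0$, we get
  $\|\rho_k\|_s=\|\rho_0\|_s<\infty$.

  Let $\bar k$ be the class of $k$. The identity
  $\xi\cdot\theta\eta=(\xi-k)\cdot\theta\eta
  +k\cdot\theta(\xi+\eta)-k\cdot\theta\xi$ yields
  \[
    g(\xi-k)^2\,\sigma_\theta(\xi,\eta)
    =\jb{k}^{-r}\,e^{-ik\cdot\theta(\xi+\eta)}\,
    f_{\bar k}(\xi)\,\kappa(\eta)\,\rho_k(\xi,\eta).
  \]
  The sum of the left-hand sides over $k$ converges to $\sigma_\theta$
  in $\OM$. By Lemma~\ref{lem:rules},
  \[
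    \mu_\theta(v,w)=\sum_{k\in\Z^n}\jb{k}^{-r}\,
    \alpha_{-\theta^Tk}\,
    \mu[\rho_k]\bigl(v_{\bar k},\alpha[\kappa]w\bigr).
  \]
  Now \eqref{eq:estimate} with $N=0$ and \eqref{eq:finite} give
  \[
    \q(\mu_\theta(v,w))\le c\,\|\rho_0\|_s
    \Bigl(\sum_{k\in\Z^n}\jb{k}^{-r}\jb{\theta^Tk}^{m_0}\Bigr)\,
    \q'(\alpha[\kappa]w).
  \]
  The sum is finite by the choice of $r$, so $\mu_\theta(v,\cdot\,)$
  is continuous. For the other argument, apply this to
  $\mu^{\mathrm{op}}(w,v)=\mu(v,w)$. Indeed, Lemma~\ref{lem:waves}
  gives $\mu[\phi](v,w)=\mu^{\mathrm{op}}[\phi(\eta,\xi)](w,v)$, and
  hence $\mu_\theta(v,w)=(\mu^{\mathrm{op}})_{\theta^T}(w,v)$.
\end{proof}

\begin{remark}\label{rem:uniform}
  In \cite[Lemma~4.5]{LW} separate continuity is approached by
  bounding $w\mapsto X^\nu\mu(v,w)$, where
  $X^\nu=\partial^\nu_x\alpha_x|_{x=0}$, in terms of a seminorm on
  $W$. The growth exponent of that seminorm enters the order of a
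  symbol, so it has to be bounded in $\nu$. We do not see why such a
  choice is possible for unbounded orders and merely separately
  continuous $\mu$. The proof above needs a common exponent only for
  the $2^n$ maps $\mu(v_\gamma,\cdot\,)$.
\end{remark}

\subsection{Algebras and modules}

We come to the theorem of Lechner and Waldmann.
Proposition~\ref{prop:continuity} is used only in its first part.

\begin{theorem}\label{thm:main}
  Let $\A$ and $\E$ be sequentially complete locally convex spaces
  with smooth polynomially bounded $\R^n$-actions. Let
  $\mu\colon\A\times\A\to\A$ be a product and
  $\lambda\colon\A\times\E\to\E$ a left module structure for it, both
  bilinear, separately continuous, and covariant. Let $\theta$ be any
  real $n\times n$ matrix.
  \begin{parts}
  \item For $a,b\in\A$, $\psi\in\E$, and any $\chi\in\Cc(\R^{2n})$
    with $\chi(0)=1$, the limits
    \begin{align*}
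      \mu_\theta(a,b)&=\lim_{\eps\to0}\,(2\pi)^{-n}\int
        e^{ip\cdot y}\chi(\eps p,\eps y)\,
        \mu(\alpha_{\theta p}a,\alpha_yb)\,dp\,dy,\\
      \lambda_\theta(a,\psi)&=\lim_{\eps\to0}\,(2\pi)^{-n}\int
        e^{ip\cdot y}\chi(\eps p,\eps y)\,
        \lambda(\alpha_{\theta p}a,\alpha_y\psi)\,dp\,dy
    \end{align*}
    exist and do not depend on $\chi$. They define covariant,
    separately continuous bilinear maps. Each is jointly continuous if
    the undeformed map is.
  \item $(\E,\lambda_\theta)$ is a left module over
    $(\A,\mu_\theta)$, that is,
    \[
      \lambda_\theta(\mu_\theta(a,b),\psi)
      =\lambda_\theta(a,\lambda_\theta(b,\psi)).
    \]
  \item If $\mu$ is associative, then $\mu_\theta$ is associative.
  \end{parts}
\end{theorem}
\begin{proof}
  The first part is contained in Propositions~\ref{prop:oscillatory}
  and~\ref{prop:continuity}. For the second, consider
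  \[
    H(x,y,z)=\lambda\bigl(\mu(\alpha_xa,\alpha_yb),\alpha_z\psi\bigr)
    =\lambda\bigl(\alpha_xa,\lambda(\alpha_yb,\alpha_z\psi)\bigr).
  \]
  By Lemma~\ref{lem:admissible}, the first expression is admissible in
  $x,y$ and the second in $y,z$. So $H$ is admissible. Let
  $(\xi,\eta,\zeta)$ be the variables dual to $(x,y,z)$. We claim that
  for all $\phi,\phi'\in\OM(\R^{2n})$,
  \begin{align}
    \lambda[\phi]\bigl(\mu[\phi'](a,b),\psi\bigr)
    &=T_H\bigl(\phi(\xi+\eta,\zeta)\,\phi'(\xi,\eta)\bigr),
      \label{eq:left}\\
    \lambda[\phi]\bigl(a,\lambda[\phi'](b,\psi)\bigr)
    &=T_H\bigl(\phi(\xi,\eta+\zeta)\,\phi'(\eta,\zeta)\bigr).
      \label{eq:right}
  \end{align}
  For fixed $\phi'$ all four terms are regular in $\phi$, so we may
  take $\phi=e_{(s,t)}$. Then $\lambda[\phi]$ is the separately
  continuous map $\lambda(\alpha_s\,\cdot\,,\alpha_t\,\cdot\,)$. Hence
  all four terms are regular in $\phi'$, and we may take
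  $\phi'=e_{(x,y)}$. By covariance, both sides of \eqref{eq:left} now
  equal $H(s+x,s+y,t)$, and both sides of \eqref{eq:right} equal
  $H(s,t+x,t+y)$. This proves the claim.

  For $\phi=\phi'=\sigma_\theta$ the right-hand sides of
  \eqref{eq:left} and \eqref{eq:right} agree, because
  \[
    (\xi+\eta)\cdot\theta\zeta+\xi\cdot\theta\eta
    =\xi\cdot\theta(\eta+\zeta)+\eta\cdot\theta\zeta .
  \]
  This is the second part. The third is the case $\E=\A$,
  $\lambda=\mu$.
\end{proof}

The further properties of the deformation in
\cite[Prop.~4.7, Lemma~4.8, Prop.~4.10]{LW} follow by the same test on
plane waves.

\begin{proposition}
  Let $\mu\colon V\times W\to U$ be bilinear, separately continuous,
  and covariant.
  \begin{parts}
  \item $\mu_0=\mu$ and $(\mu_\theta)_{\theta'}=\mu_{\theta+\theta'}$.
  \item If $v$ or $w$ is invariant, then
    $\mu_\theta(v,w)=\mu(v,w)$. In particular, the unit of an algebra
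    remains a unit.
  \item If $\theta^T=-\theta$ and $L$ is an invariant continuous
    linear map from $U$ to a sequentially complete locally convex
    space, then $L\circ\mu_\theta=L\circ\mu$.
  \item If $\mu$ is the product of an algebra with a continuous
    involution commuting with $\alpha$, then
    $\mu_\theta(a,b)^*=\mu_{-\theta^T}(b^*,a^*)$. For
    $\theta^T=-\theta$ the deformed algebra is thus a $^*$-algebra.
  \end{parts}
\end{proposition}
\begin{proof}
  We have $\mu_0=\mu[e_0]=\mu$, and $\mu_\theta$ can be deformed again
  by Proposition~\ref{prop:continuity}. Put
  $\phi^\dagger(\xi,\eta)=\overline{\phi(-\eta,-\xi)}$. Under the
  respective hypotheses, with $v$ invariant in the second part,
  \begin{align*}
    \mu_\theta[\phi](v,w)&=\mu[\sigma_\theta\phi](v,w), &
    \mu[\phi](v,w)&=\mu[\phi(0,\eta)](v,w),\\
    L\mu[\phi](v,w)&=L\mu[\phi(\xi,-\xi)](v,w), &
    \mu[\phi](a,b)&=\mu[\phi^\dagger](b^*,a^*)^* .
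  \end{align*}
  Indeed, all terms are regular in $\phi$, and each identity holds for
  plane waves, the first by \eqref{eq:inner}. Insert
  $\phi=\sigma_{\theta'}$ in the first identity and
  $\phi=\sigma_\theta$ in the others. The claims follow from
  $\sigma_\theta\sigma_{\theta'}=\sigma_{\theta+\theta'}$,
  $\sigma_\theta(0,\eta)=1$, $\sigma_\theta(\xi,-\xi)=1$ for
  $\theta^T=-\theta$, and
  $\sigma_\theta^\dagger=\sigma_{-\theta^T}$. For invariant $w$ use
  $\phi(\xi,0)$ in place of $\phi(0,\eta)$.
\end{proof}

\end{document}
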